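# Lagerstrom's model problem: convergence of the series solution at every Reynolds number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hastings and McLeod represented the solution of Lagerstrom's problem by a series, and proved that it converges uniformly when $n\ge2$, $k\in\{0,1\}$ and $\varepsilon$ is small. We prove that it converges uniformly for every $\varepsilon>0$, $n\ge1$ and $k\ge0$, except at $(n,k)=(1,0)$, where it diverges. For $k>0$ we obtain a geometric bound independent of $\varepsilon$ and $n$. For $k=0$ we also show that the classical inner and outer expansions converge when $1<n<3$ and diverge when $n=3$.

## 1. Introduction and results

Lagerstrom's model for flow at Reynolds number $\varepsilon>0$ is

$$u_{rr}+\frac{n-1}{r}u_r+\varepsilon uu_r+ku_r^2=0,\qquad u(1)=0,\quad u(\infty)=1. \tag{1}$$

Put $\rho=\varepsilon r$, $v=1-u$, $\mu(\rho)=\rho^{1-n}e^{-\rho}$ and $E(\rho)=\int_\rho^\infty\mu$. The solution satisfies

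$$v(\rho)=C\int_\rho^\infty\mu(s)\exp\Big(kv(s)-\int_s^\infty v\Big)\,ds, \tag{2}$$

where the constant $C=C_\varepsilon>0$ is such that $v(\varepsilon)=1$. Expanding (2) in powers of $C$ determines functions $v_1=E,v_2,v_3,\dots$ recursively. They do not depend on $\varepsilon$. The *Hastings–McLeod series* is

$$u(r)=1-\sum_{j\ge1}C_\varepsilon^{\,j}\,v_j(\varepsilon r). \tag{3}$$

For $k=1$, Hastings and McLeod write the corresponding series for $e^u$. We treat both forms.

### Previous work

Existence and uniqueness are known for $k\ge0$. See Tam [10], Cohen, Fokas and Lagerstrom [3], who allow a real dimension, and Theorem 1 of Hastings and McLeod [4], which covers $n\ge1$.

Rigorous asymptotic expansions as $\varepsilon\to0$ were obtained in [3], by Rosenblat and Shepherd [9], and by Popović and Szmolyan [8], who traced the logarithmic terms to a resonance. Hastings and McLeod [4] proved that (3) converges uniformly for small $\varepsilon$ when $n\ge2$ and $k\in\{0,1\}$. They saw "little prospect" of treating $n<2$. Ou and Wong [7] later gave, for $k=0$, a generalized asymptotic expansion, a large-$r$ transseries with a connection formula, and an extension to $1\le n<2$. Holzer and Kaper [5] analysed the renormalization group approach to the logarithmic terms.

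For arbitrary $\varepsilon$, the closest result I know is that of Hunter, Tajdari and Boyer [6]. For $k=0$ they proved that an iteration based on the Oseen approximation converges for all $\varepsilon$. They also observed numerically that further terms of the outer expansion improve the approximation for all $\varepsilon$. Convergence of the power series (3) is a different question from convergence of an iteration, because it depends on the singularities in the complex $C$-plane.

### New results

Define

$$x_*=\begin{cases}1,&k=0,\\ -k^{-1}\log(1-k),&0<k<1,\\ \infty,&k\ge1.\end{cases}$$

Note that $x_*>1$ when $k>0$.

**Theorem 1.** *Let $n\ge1$, $k\ge0$ and $(n,k)\ne(1,0)$. For every $\varepsilon>0$, the series (3) converges absolutely and uniformly on $1\le r<\infty$ to the solution of (1). Its terms satisfy the following bounds for all $j\ge1$ and $\rho\ge\varepsilon$.*

*(a) If $k=0$, then $C_\varepsilon E(\varepsilon)<2$ and $|C_\varepsilon^jv_j(\rho)|\le2\big(C_\varepsilon E(\rho)/2\big)^j$.*

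*(b) If $k>0$, then for every $x\in(1,x_*)$,*

$$|C_\varepsilon^jv_j(\rho)|\le2x\left(\frac{1-e^{-k}}{1-e^{-kx}}\right)^j .$$

For example, when $k=1$ the $j$-th term is at most $4(3/4)^j$, for all $\varepsilon>0$ and $n\ge1$.

**Theorem 2.** *Problem (1) has exactly one solution for all real $n,k$ and all $\varepsilon>0$. If $k\le-2\max(n-1,0)/\varepsilon$, then (3) diverges at $r=1$.*

So Theorem 1 is sharp in three senses:

- For $k=0$ and any given $\varepsilon$, the series converges on $[1,\infty)$ if and only if $n>1$.
- For $n=1$ and any given $\varepsilon$, it does so if and only if $k>0$.
- Among all $(n,k)$ with $n\ge1$, Theorem 1 lists exactly those for which it does so for every $\varepsilon$.

The classical expansions arise by re-expanding (3) as $\varepsilon\to0$. We consider four quantities: the constant $C_\varepsilon$, the wall derivative $u_r(1)$, the value of $u$ at a fixed $r>1$ (inner expansion), and the value of $u$ at a fixed $\rho>0$ (outer expansion).

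**Theorem 3.** *Let $k=0$.*

*(a) Let $1<n<3$. Put $\delta=\varepsilon^{|n-2|}$ if $n\neq2$, and $\delta=1/\log(1/\varepsilon)$ if $n=2$. Put $\delta_1=\varepsilon^{N-1}\log\varepsilon$ if $n=3-1/N$ for an integer $N\ge2$, and $\delta_1=0$ otherwise. For small $\varepsilon$, each of the four quantities equals a convergent power series in $(\varepsilon,\delta,\delta_1)$.*

*(b) Let $n=3$. Each of the four quantities has an asymptotic expansion $\sum c_{il}\,\varepsilon^i\log^l\varepsilon$, with finitely many $l$ for each $i$. In each case,*

$$\sum|c_{il}|\,\varepsilon^i|\log\varepsilon|^l=\infty\quad\text{for every }\varepsilon\in(0,1).$$

To my knowledge, the convergence for all $\varepsilon$, the divergence statements, and the convergence in Theorem 3(a) are new. The existence and uniqueness statement is a modest extension to $k<0$. I do not settle the convergence of (3) for $n<1$, $k>0$, or the analogue of Theorem 3 for $k\ne0$ or $n>3$.

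The main tool is Proposition 5, a comparison principle between complex and real solutions of (2).

## 2. Preliminaries

### Existence and uniqueness

We use shooting, as in [10, 4]. Let $u(1)=0$ and $u_r(1)=\gamma$. The function $w=e^{ku}u_r$ satisfies

$$w_r=-\big((n-1)/r+\varepsilon u\big)w. \tag{4}$$

Hence a solution of (1) has $\gamma>0$. For any $\gamma>0$ we have $u_r>0$, and the solution continues as long as $u\le1$. With $u$ as the independent variable, $t=\log r$ and $s=rw$ satisfy

$$\frac{dt}{du}=\frac{e^{ku}}s,\qquad \frac{ds}{du}=e^{ku}(2-n-\varepsilon ue^t).$$

Suppose $\gamma_1>\gamma_2$ both give solutions of (1). While $s_1>s_2$ we have $t_1\le t_2$, so $s_1-s_2$ is nondecreasing. Thus $s_1\ge\gamma_1-\gamma_2$ for $0\le u<1$. Then $t_1$ is bounded, a contradiction.

Let $\mathcal A$ be the set of $\gamma>0$ for which $u$ reaches $1$ at a finite $r$. It is open. While $t\le1$ and $u\le1$ we have $s\ge\gamma-M$, with $M$ independent of $\gamma$. For large $\gamma$ this gives $t\le e^{|k|}/(\gamma-M)<1$, so $\mathcal A$ contains all large $\gamma$.

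Let $\mathcal B$ be the set of $\gamma>0$ for which $\sup u<1$. For $r\ge r_0$ and $u\le1$, equation (4) gives $dw/du\le e^{|k|}|n-1|/r_0-\varepsilon ue^{ku}$. Since $w>0$, the solution never reaches a level $\ell\in(u(r_0),1)$ such that

$$w(r_0)+\frac{e^{|k|}|n-1|}{r_0}<\varepsilon\int_{u(r_0)}^\ell ye^{ky}\,dy .$$

This condition is open in $\gamma$. If $\gamma\in\mathcal B\cup\{0\}$ and $\sup u<\ell<1$, it holds for a suitable large $r_0$, because $\liminf_{r\to\infty}w=0$. So $\mathcal B$ is open and nonempty. By connectedness some $\gamma>0$ lies in neither set, and it gives a solution of (1).

### The family $v(\rho;C)$

Put $p=-dv/d\rho$ and $b=(n-1)/\rho$. The differential equation becomes

$$v'=-p,\qquad p'=-(b+1-v+kp)\,p. \tag{5}$$

For the solution of (1), $p$ and $v$ decay exponentially, by (4). Also $\log(p/\mu)-kv+\int_\rho^\infty v$ is constant, by (5). This proves (2) with $C_\varepsilon>0$.

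We need (2) for complex $C$. Given $R>0$, choose $\rho_0>0$ with

$$R\Big(|k|E(\rho_0)+\int_{\rho_0}^\infty E\Big)\le\frac14. \tag{6}$$

Use the norm $\|v\|=\sup_{\rho\ge\rho_0}|v|/E$. On the ball $\|v\|\le2R$, the exponent in (2) has modulus at most $1/2$. For $|C|\le R$, the right side of (2) therefore maps this ball into itself, with Lipschitz constant at most $e^{1/2}/4$. Its fixed point $v(\cdot\,;C)$ is holomorphic in $C$, and $v\sim CE$, $p\sim C\mu$ as $\rho\to\infty$. Every decaying solution of (2) lies in such a ball when $\rho_0$ is large, so it equals $v(\cdot\,;C)$.

Continue $v(\cdot\,;C)$ to the left using (5). Equation (2) persists, so continuation within $\rho>0$ can fail only if $v$ becomes unbounded. If $C>0$, then $v>0$ and $p>0$.

Let $\Omega_\varepsilon\subset\mathbb C$ be the set of $C$ for which the solution exists on $[\varepsilon,\infty)$. By holomorphic dependence on initial data, $\Omega_\varepsilon$ is open and $C\mapsto v(\cdot\,;C)$ is holomorphic on it, in the supremum norm on $[\varepsilon,\infty)$. We have $0\in\Omega_\varepsilon$, and the Taylor series there is $\sum C^jv_j$.

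## 3. The case $k\le0$: Theorems 1(a) and 2

Let

$$h(\rho)=\frac{E(\rho)}{\mu(\rho)}=\int_0^\infty(1+t/\rho)^{1-n}e^{-t}\,dt,\qquad \nu=\inf_{\rho\ge\varepsilon}h(\rho).$$

Then $h'=(b+1)h-1$ and $h(\infty)=1$, so $0<\nu\le1$. If $n\le1$, then $h\ge1$. If $n>1$, then $1-(n-1)/\rho\le h<1$. Hence

$$1-\nu\le\max(n-1,0)/\varepsilon. \tag{7}$$

**The coefficients.** Put $w_j=(-1)^{j-1}v_j$ and $e_j=|k|w_j+\int_\rho^\infty w_j$. For $k\le0$, equation (2) gives

$$w_{j+1}=\int_\rho^\infty\mu\cdot[z^j]\exp\Big(\sum_{i\le j}e_iz^i\Big),$$

where $[z^j]$ extracts a coefficient. Thus $w_j>0$, and $w_{j+1}$ depends monotonically on $e_1,\dots,e_j$. If $e_i=2(dE)^i/i$ for a constant $d$, the extracted coefficient is that of $(1-dEz)^{-2}$, and the integral equals $d^jE^{j+1}$.

Moreover, $\int_\rho^\infty E^i=\int_\rho^\infty hE^{i-1}\mu$ is at least $\nu E^i/i$, and is at most $E^i/i$ if $n\ge1$. Induction now gives, on $[\varepsilon,\infty)$,

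$$w_j\le2(E/2)^j\quad(k=0,\ n\ge1),\qquad w_j\ge\Big(\frac{|k|+\nu}2\Big)^{j-1}E^j\quad(k\le0). \tag{8}$$

**The constant.** Take $v=v(\cdot\,;C_\varepsilon)$ and $0<m\le1$, and set

$$\Delta=v-\frac m2v^2-hp,\qquad\Theta=\frac{v}{(1-mv/2)E}.$$

By (5),

$$\Delta'=p\,[(m-h)v+khp],\qquad(\log\Theta)'=\frac{\Delta}{hv(1-mv/2)}.$$

Also $\Delta(\infty)=0$, $\Theta(\infty)=C_\varepsilon$ and $\Theta(\varepsilon)=2/((2-m)E(\varepsilon))$.

If $k=0$ and $n>1$, take $m=1$. Then $\Delta'>0$, so $\Delta<0$ and $\Theta$ is strictly decreasing. Hence $C_\varepsilon E(\varepsilon)<2$. By (8), for $|C|<2/E(\varepsilon)$ the series $\sum C^jv_j$ converges in the norm $\sup_{\rho\ge\varepsilon}|v|/E$. Its sum solves (2), so it equals $v(\cdot\,;C)$. This proves Theorem 1 for $k=0$.

If $k\le0$, take $m=\nu$. Then $\Delta'\le0$, so $\Delta\ge0$ and $C_\varepsilon E(\varepsilon)\ge2/(2-\nu)$. By (8),

$$|C_\varepsilon^jv_j(\varepsilon)|\ge\Big(\frac{|k|+\nu}{2-\nu}\Big)^{j-1}.$$

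Under the hypothesis of Theorem 2 this is at least $1$, by (7). This completes the proof of Theorem 2. ∎

## 4. A comparison principle for complex solutions

In Sections 4 and 5 we assume $n\ge1$ and $k\ge0$.

When $n=1$, the decaying solutions of (5) satisfy $p=P(v)$, where $P$ is the entire function defined by

$$P'(v)=1-v+kP(v),\qquad P(0)=0.$$

For $k=0$ we have $P=v-v^2/2$. For $k>0$ we have $P'(v)=(1-(1-k)e^{kv})/k$. In all cases $P'>0$ on $[0,x_*)$. We use the Koenigs linearizing coordinate of this one-dimensional flow,

$$Q(x)=x\exp\int_0^x\Big(\frac1{P(y)}-\frac1y\Big)dy,\qquad q_*=Q(x_*)\in(0,\infty].$$

Its inverse $V$ is increasing and real-analytic on $[0,q_*)$, with

$$qV'(q)=P(V(q)),\qquad V(q)=q+O(q^2). \tag{9}$$

**Lemma 4.** *$V$ is holomorphic in the disc $|q|<q_*$, and $\operatorname{Re}V(q)\le V(|q|)$ there.*

*Proof.* If $k=0$, then $q_*=2$ and $V=2q/(2+q)$. So

$$\operatorname{Re}(1-V(q))=\frac{4-|q|^2}{|2+q|^2}\ge1-V(|q|).$$

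If $k\ge1$, then $P(v)-v$ has nonnegative Taylor coefficients. So does $V=\sum V_jq^j$, by the recursion $(j-1)V_j=[q^j](P(V)-V)$. Pringsheim's theorem shows that its radius of convergence is at least $q_*$, and the inequality follows.

Let $0<k<1$. Then $P'(v)=(1-e^{k(v-x_*)})/k$. In the half-plane $\Pi=\{\operatorname{Re}v<x_*\}$ we therefore have $\operatorname{Re}P'>0$ and $|P'|\le2/k$. Integrating along vertical segments shows that $\operatorname{Im}P(v)$ has the sign of $\operatorname{Im}v$ in $\Pi$. Also $|P(v)|\le2|v|/k$ in $\Pi$.

Let $s_0\le q_*$ be maximal such that $V$ is holomorphic on $|q|<s_0$ with values in $\Pi$. Fix $0<\phi<\pi$. The curve $y(s)=V(se^{i\phi})$ solves $s\,dy/ds=P(y)$ and lies in the upper half-plane for small $s$. It stays there, since the real axis is invariant. Hence

$$\partial_\phi\operatorname{Re}V(se^{i\phi})=-\operatorname{Im}P(V(se^{i\phi}))<0 .$$

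By conjugation symmetry, the claimed inequality holds for $|q|<s_0$.

Suppose $s_0<q_*$. Then $\operatorname{Re}V\le V(s_0)<x_*$ on $|q|<s_0$. Gronwall's inequality along rays shows that $V$ is bounded there. So its values lie in a compact subset of $\Pi$. Let $\varphi_t$ be the flow of $\dot y=P(y)$. For small $t>0$, the identity $V(e^tq)=\varphi_t(V(q))$ extends $V$ to a larger disc, still with values in $\Pi$. This contradicts the maximality of $s_0$. ∎

**Proposition 5.** *Let $c>0$ lie in $\Omega_\varepsilon$, and suppose $v(\varepsilon;c)\le x_*$. Then $\Omega_\varepsilon$ contains the disc $|C|<c$. For $C$ in this disc and $\rho\ge\varepsilon$,*

$$\operatorname{Re}v(\rho;C)\le V\Big(\frac{|C|}c\,Q(v(\rho;c))\Big)<v(\rho;c). \tag{10}$$

*Proof.* We may assume $C\neq0$. For large $\rho$ define

$$q=Q(v),\qquad\kappa=1-P(v)/p .$$

Then $q\sim CE$ and $\kappa\to0$ as $\rho\to\infty$. From (5) and $P'=1-v+kP$ we obtain

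$$q'=-\frac q{1-\kappa},\qquad\kappa'=\big(b+1-V(q)\big)\kappa-b. \tag{11}$$

Conversely, any solution of (11) in the domain $\{|q|<q_*,\ \kappa\ne1\}$ gives a solution $v=V(q)$, $p=P(v)/(1-\kappa)$ of (5). So it suffices to continue $(q,\kappa)$ to the left.

The second equation in (11) is linear in $\kappa$, and gives

$$\kappa(\rho)=\int_\rho^\infty b(s)\exp\Big(-\int_\rho^s\big(b+1-V(q)\big)\Big)ds. \tag{12}$$

Let $q_c,\kappa_c$ be the same quantities for the real solution $v(\cdot\,;c)$. They are continuous on $[\varepsilon,\infty)$ and satisfy (11) and (12). We have $0<q_c\le q_*$. Also $\kappa_c<1$, because $P(v)$ and $p$ are positive.

Let $(\rho_1,\infty)$, with $\rho_1\ge\varepsilon$, be the maximal interval on which $(q,\kappa)$ exists and $|q|<q_c$. On it, Lemma 4 gives $\operatorname{Re}V(q)\le V(q_c)$. Since $b\ge0$, formula (12) gives $|\kappa|\le\kappa_c$. Therefore

$$\Big(\log\frac{|q|}{q_c}\Big)'=\frac1{1-\kappa_c}-\operatorname{Re}\frac1{1-\kappa}\ge0 .$$

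The ratio $|q|/q_c$ tends to $|C|/c$ at infinity, so $|q|\le(|C|/c)\,q_c$ on the whole interval.

These bounds keep $(q,\kappa)$ in a compact subset of the domain of (11) as $\rho\downarrow\rho_1$. So the solution extends past $\rho_1$, with $|q(\rho_1)|<q_c(\rho_1)$. Maximality forces $\rho_1=\varepsilon$, and (10) follows from Lemma 4. ∎

## 5. Proof of Theorem 1(b)

Let $k>0$ and $1<x<x_*$. The set

$$J=\{c>0:\ c\in\Omega_\varepsilon,\ v(\varepsilon;c)<x\}$$

is open and contains $C_\varepsilon$. By Proposition 5 it is an interval $(0,c_1)$, on which $v(\rho;c)$ increases with $c$. For $C_\varepsilon<c<c_1$, inequality (10) gives $Q(1)\le(C_\varepsilon/c)Q(x)$. Hence $c_1<\infty$.

By continuous dependence, $0\le v(\rho;c_1)\le x$ wherever this solution exists in $[\varepsilon,\infty)$. So $c_1\in\Omega_\varepsilon$. Since $c_1\notin J$, we have $v(\varepsilon;c_1)=x$.

Put $G(y)=(1-e^{-ky})/k$. Differentiating (2), multiplying by $e^{-kv}$ and integrating gives

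$$\frac{G(v(\varepsilon;c))}{c}=\int_\varepsilon^\infty\mu(s)\exp\Big(-\int_s^\infty v(\cdot\,;c)\Big)ds. \tag{13}$$

The right side decreases with $c$. Hence $C_\varepsilon/c_1\le G(1)/G(x)$.

By Proposition 5, $v(\rho;C)$ is holomorphic in $|C|<c_1$ and has real part less than $x$. It vanishes at $C=0$. Carathéodory's coefficient inequality gives $|v_j(\rho)|\le2x\,c_1^{-j}$. Thus

$$|C_\varepsilon^jv_j(\rho)|\le2x\,\big(G(1)/G(x)\big)^j,$$

and the Taylor series converges to $v(\cdot\,;C_\varepsilon)$. ∎

**Sharpness of the rate.** As $x\to x_*$, the ratio $G(1)/G(x)$ tends to $(1-e^{-k})/\min(1,k)$. For $k\ge1$ and $n\ge2$, no smaller ratio works uniformly in $\varepsilon$. Indeed, $E\to\infty$ and $h\to0$ as $\rho\to0$, so $\int_\rho^\infty E^j=o(E^j)$. Induction in (2) then gives $v_j\sim k^{j-1}E^j/j$. Also $C_\varepsilon E(\varepsilon)\ge G(1)$, by (13). Hence

$$\liminf_{\varepsilon\to0}C_\varepsilon^jv_j(\varepsilon)\ge\frac{(1-e^{-k})^j}{kj}.$$

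In practice one truncates the series first and then imposes the boundary condition. This procedure also converges for every $\varepsilon$.

**Corollary 6.** *Under the hypotheses of Theorem 1, the equation $\sum_{j\le M}C^jv_j(\varepsilon)=1$ has a least positive root $C^{(M)}$ for all large $M$. The functions $1-\sum_{j\le M}(C^{(M)})^jv_j(\varepsilon r)$ converge to $u$ uniformly and geometrically. The series for $e^u$ in powers of $C_\varepsilon$ also converges uniformly and geometrically.*

*Proof.* We have shown that $v(\cdot\,;C)$ is holomorphic in a disc of radius greater than $C_\varepsilon$. The same then holds for $e^{1-v}$, which proves the last claim.

Put $f(C)=v(\varepsilon;C)$. By (10), $f(C)\le V(CQ(1)/C_\varepsilon)<1$ for $0\le C<C_\varepsilon$. Since $f(C_\varepsilon)=1$, this gives $C_\varepsilon f'(C_\varepsilon)\ge P(1)>0$. So $C_\varepsilon$ is the least positive root of $f=1$, and it is simple. The Taylor polynomials and their derivatives converge geometrically on a neighbourhood of $[0,C_\varepsilon]$. Hence $C^{(M)}\to C_\varepsilon$ geometrically, and the result follows. ∎

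## 6. Proof of Theorem 3(a)

From now on $k=0$. Put $X=\rho(1-v)$, $Y=\rho^2p$ and $D=\rho\,d/d\rho$. Then (5) becomes the autonomous system

$$DX=X+Y,\qquad DY=(\alpha-X)Y,\qquad\alpha=3-n. \tag{14}$$

At $\rho=\varepsilon$, the solution of (1) has $X=0$ and $Y=\varepsilon u_r(1)$.

The outer value of $u$ is $1-v(\rho;C_\varepsilon)$. The inner value is $U(r;\varepsilon,u_r(1))$, where $U(r;\varepsilon,\gamma)$ solves the initial value problem of Section 2. The function $U$ is holomorphic in $(\varepsilon,\gamma)$ near every point $(0,\gamma_0)$, since the equation is linear at $\varepsilon=0$. So it suffices to treat $C_\varepsilon$ and $u_r(1)$.

Let $1<n<3$. The origin of (14) is a source with eigenvalues $1$ and $\alpha\in(0,2)$. The Poincaré–Dulac theorem [1] says that, when the eigenvalues are positive, a local biholomorphism removes all nonresonant nonlinear terms. It gives coordinates $(\xi,\eta)$ in which

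$$D\xi=\xi+\omega\eta^N,\qquad D\eta=\alpha\eta,$$

where the term $\omega\eta^N$ is absent unless $N=1/\alpha$ is an integer. The linear part of $\eta$ is $Y$. The linear part of $\xi$ is $X+Y/(n-2)$ if $n\ne2$. If $n=2$ it is $X$, and $\omega=N=1$.

For real $C\ge0$ we have $0\le v\le CE$ and $0\le p\le C\mu$. So the solution exists for all $\rho>0$, and $(X,Y)\to0$ as $\rho\to0$. For small $\rho$,

$$\xi=\rho\,(A+\omega B^N\log\rho),\qquad\eta=B\rho^\alpha .$$

Evaluating at one fixed small $\rho$ shows that $A(C)$ and $B(C)$ are holomorphic near each $C\ge0$. These formulas hold on a range of $\rho$ that is locally uniform in $C$.

At $C=0$ we have $(X,Y)=(\rho,0)$, so $\eta=O(\rho^2)$. Hence $B(0)=0$ and $A(0)=1$. It follows that $\eta$ vanishes on $Y=0$, so $\eta/Y\to1$ at the origin. For $C\ge0$ this gives

$$B(C)=C\exp\Big(-\int_0^\infty v\Big).$$

Since $\int_0^\infty E<\infty$, we get $B'(0)=1$.

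On the line $X=0$ we can write $\xi=\eta\psi(\eta)$ and $Y=\eta\chi(\eta)$, with $\psi,\chi$ holomorphic. If $n\ne2$, then $\psi(0)=1/(n-2)$. With $C=C_\varepsilon$ and $\zeta=B\varepsilon^{2-n}$, the boundary condition gives

$$A+\omega B^N\log\varepsilon=\zeta\,\psi(\varepsilon\zeta),\qquad u_r(1)=\zeta\,\chi(\varepsilon\zeta). \tag{15}$$

We also know that $1\le C_\varepsilon E(\varepsilon)<2$. For $n\ge2$ this implies $C_\varepsilon\to0$, and we may regard $C$ and $A$ as holomorphic functions of $B$.

**Case $n=2$.** Equation (15) reads $B=\delta\,(A-B\psi(\varepsilon B))$. By the implicit function theorem, $B=\zeta$ is holomorphic in $(\varepsilon,\delta)$.

**Case $2<n<3$.** Here $B=\delta\zeta$, and $\zeta$ is bounded because $C_\varepsilon=O(\delta)$. Equation (15) reads

$$A|_{B=\delta\zeta}+\omega\delta_1\zeta^N=\zeta\psi(\varepsilon\zeta).$$

So $\zeta\to n-2$. Since $\psi(0)\ne0$, the implicit function theorem shows that $\zeta$ is holomorphic in $(\varepsilon,\delta,\delta_1)$.

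**Case $1<n<2$.** Now the $\omega$ term is absent, $E(0)<\infty$, $\zeta=\delta B$, and $A(C)=1-v(0^+;C)$. By Proposition 5 and the monotonicity of $v$ in $\rho$, the constant $C_\varepsilon$ increases with $\varepsilon$. So it decreases to a limit $C_0\ge1/E(0)$ as $\varepsilon\to0$.

Equation (15) reads $A=\delta B\psi(\varepsilon\delta B)$, so $A(C_0)=0$. For $0<C<C_0$, inequality (10) gives $v(\varepsilon;C)\le2C/(C_\varepsilon+C)$. Letting $\varepsilon\to0$ yields

$$A(C)\ge\frac{C_0-C}{C_0+C}.$$

Hence $A'(C_0)<0$, and the implicit function theorem shows that $C_\varepsilon$ is holomorphic in $(\varepsilon,\delta)$.

In each case $C_\varepsilon$ and $\zeta$ are holomorphic in the stated variables. By (15), so is $u_r(1)$. ∎

## 7. Proof of Theorem 3(b)

For $n=3$, the origin of (14) is a saddle-node. We show that convergence of any of the four expansions would force its formal centre manifold to converge, and that this is false. A formal series is called *convergent* if it converges near the origin in all its variables.

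### Step 1. The formal expansions

Let $\mathcal R$ be the ring of polynomials in $\lambda$ whose coefficients are entire functions of $\rho$. The substitution $\lambda=\log\rho$ is injective on $\mathcal R$, and $D$ acts as $\rho\partial_\rho+\partial_\lambda$. We have

$$Y=Ce^{-\rho}\exp\Big(-\int_\rho^\infty v\Big),\qquad v=\int_\rho^\infty s^{-2}Y\,ds .$$

Integration maps $\rho^{-1}\mathcal R$ into $\mathcal R$, and $\rho^{-2}\mathcal R$ into $\rho^{-1}\mathcal R$. By induction, the Taylor coefficients in $C$ of $X$ and $Y$ lie in $\mathcal R$. So $Z=(X,Y)$ is a formal series $Z(\rho,\lambda,C)$ satisfying (14).

The function $E$ equals $e^{-\rho}/\rho+\lambda$ plus an entire function, and $\int_\rho^\infty E=\int_\rho^\infty s^{-1}e^{-s}ds-\rho E$. Therefore

$$\begin{aligned}X&=\rho-C\rho E+O(C^2),&X_\lambda&=-C\rho+O(C^2),\\ Y&=Ce^{-\rho}+O(C^2),&Y_\lambda&=C^2(1+\rho)e^{-\rho}+O(C^3).\end{aligned}\tag{16}$$

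In $\mathbb C[\lambda][[\rho,C]]$, the linear part of $X$ is $\rho-C$. So $X=0$ has a unique formal solution $C=\hat C(\rho,\lambda)=\rho+O(\rho^2)$. Put

$$\hat Y(\rho,\lambda)=Y(\rho,\lambda,\hat C)=\rho+O(\rho^2).$$

These series are the asymptotic expansions:

$$C_\varepsilon\sim\hat C(\varepsilon,\log\varepsilon),\qquad\varepsilon u_r(1)\sim\hat Y(\varepsilon,\log\varepsilon).$$

To see this, note that (6) holds with $\rho_0=\varepsilon$ and $1/R=4\int_\varepsilon^\infty E=O(|\log\varepsilon|)$. So $X$ and $Y$ at $\rho=\varepsilon$ are uniformly bounded for $|C|\le R$. Also $C_\varepsilon<2/E(\varepsilon)=O(\varepsilon)$.

Let $Z^{[M]}$ be the part of $Z$ of total degree at most $M$ in $(\rho,C)$. By Cauchy's estimates, $Z^{[M]}(\varepsilon,\log\varepsilon,C_\varepsilon)$ differs from the true value by $o(\varepsilon^M)$. Thus $X^{[M]}=o(\varepsilon^M)$ both at $C_\varepsilon$ and at the degree-$M$ truncation of $\hat C$. Since $\partial_CX^{[M]}=-1+o(1)$ for $C=O(\varepsilon)$, these two values of $C$ differ by $o(\varepsilon^M)$. Both expansions follow.

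Finally, $\partial_Cv(\rho;0)=E(\rho)\ne0$ and $\partial_\gamma U(r;0,1)=1-1/r\ne0$. So the outer expansion converges if and only if $\hat C$ does, and the inner expansion converges if and only if $\hat Y$ does. Absolute convergence at one $\varepsilon\in(0,1)$ implies convergence in our sense. It therefore suffices to show that $\hat C$ and $\hat Y$ both diverge.

### Step 2. The dependence on $\lambda$

Let $\vartheta=C\partial_C$. The vectors $DZ$, $\vartheta Z$ and $Z_\lambda$ all solve the linearization of (14), whose trace is $1-X$. Hence the determinant of any two of them solves $DW=(1-X)W$. So does $\rho Y$. Comparing as $\rho\to\infty$ gives

$$W:=\det(DZ,\vartheta Z)=\rho Y .$$

Quotients of these determinants are annihilated by $D$. Cramer's rule and (16) therefore give formal series $a(C)$ and $\beta(C)$, with constant coefficients, such that

$$Z_\lambda=a\,DZ+\beta\,\vartheta Z,\qquad a=-C+O(C^2),\quad\beta=C+O(C^2). \tag{17}$$

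This is a renormalization group equation in the spirit of [2].

Write $L=aD+\beta\vartheta$. Differentiating the determinant gives $W_\lambda=LW+(\vartheta\beta)W$. Differentiating $W=\rho Y$ gives $W_\lambda=LW-aW$. Hence

$$\vartheta\beta=-a. \tag{18}$$

Put $\sigma=a/(1-a)$ and $\tau=\beta/(1-a)$. By (17), the derivation

$$T=\partial_\lambda-\sigma\rho\,\partial_\rho-\tau\vartheta$$

annihilates $X$ and $Y$. In particular it restricts to the formal surface $X=0$.

### Step 3. If $\hat C$ or $\hat Y$ converges, then $a$ and $\beta$ converge

Suppose $\hat C$ converges. Then so does its inverse $\rho=\hat\rho(C,\lambda)=C+O(C^2)$. In the coordinates $(C,\lambda)$ on $X=0$, the identity $T\rho=-\sigma\rho$ says

$$F:=\frac{\hat\rho_\lambda}{\hat\rho}=\tau\,\frac{\vartheta\hat\rho}{\hat\rho}-\sigma=2C+O(C^2).$$

Differentiating in $\lambda$ gives $F_\lambda=\tau\,\vartheta F$. Since $F$ converges, so does $\tau$, and then so does $\sigma$. Hence $a$ and $\beta$ converge.

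Suppose instead that $\hat Y$ converges. In the coordinates $(\rho,\lambda)$ on $X=0$, we have $T=\partial_\lambda-\sigma(\hat C)\rho\partial_\rho$. Since $T\hat Y=0$, the series $\sigma(\hat C)=\hat Y_\lambda/(\rho\hat Y_\rho)$ converges. So do $\hat a=a(\hat C)$ and $T\hat a$.

Define a formal series $g$ by $g(a(C))=\beta\,\vartheta a$. Then $g(a)=-a^2+O(a^3)$ and $T\hat a=-g(\hat a)/(1-\hat a)$. Since $\hat a(\rho,0)=-\rho+O(\rho^2)$ is invertible, $g$ converges.

Now regard $\beta$ and $C$ as series in $a$. By (18) and the definition of $g$,

$$\frac d{da}\log\Big(-\frac\beta a\Big)=-\frac a{g}-\frac1a,\qquad\frac d{da}\log\Big(-\frac Ca\Big)=\frac\beta{g}-\frac1a .$$

The poles on the right cancel. So $\beta$ converges as a series in $a$, and then so does $C$. Inverting, $a(C)$ and $\beta(C)$ converge.

### Step 4. The series $a$ and $\beta$ cannot both converge

Suppose they do. By (17), the formal series $\tilde Z(t,s,C)=Z(e^t,t+s,C)$ satisfies

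$$\partial_s\tilde Z=(a\,\partial_t+\beta\vartheta)\tilde Z. \tag{19}$$

At $s=0$ it is the Taylor series of the actual solution of (14), with $t=\log\rho$. For $C=0$ that solution is the entire function $(e^t,0)$. So it is holomorphic for complex $|t|<5$ and small $|C|$.

The holomorphic vector field $a\partial_t+\beta\vartheta$ vanishes on $C=0$. For $|s|,|t|<4$ and small $|C|$, its time-$s$ flow therefore exists and stays in the domain just described. Composing the actual solution with this flow gives a holomorphic solution of (19) with the same data at $s=0$. Formal solutions with given data are unique, because the right side of (19) raises the order in $C$. So $\tilde Z$ is holomorphic for $|s|,|t|<4$ and small $|C|$.

Take $t=-s\in i[-\pi,\pi]$. We find that the coefficient of $C^j$ in $Z(\rho,0,C)$ is bounded by $K^{j+1}$ on $|\rho|=1$, for some constant $K$. This coefficient is entire in $\rho$, so the same bound holds at $\rho=0$. Hence the series

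$$x(C)=X(0,0,C)=-C+\cdots,\qquad y(C)=Y(0,0,C)=C+\cdots$$

converge.

At $\rho=0$ we have $DZ=Z_\lambda=\tau\vartheta Z$. So (14) gives $\tau\vartheta x=x+y$ and $\tau\vartheta y=-xy$. Write $x=-H(y)$, where $H=\sum_{j\ge1}H_jy^j$ converges. Then

$$H=y+yHH'.$$

Thus $H_1=1$, and for $j\ge2$,

$$H_j=\frac j2\sum_{i=1}^{j-1}H_iH_{j-i}\ge\frac j2H_{j-1}.$$

So $H_j\ge j!/2^{j-1}$, which contradicts convergence. ∎
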